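\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Reals}{\mathbf{R}}
\newcommand{\Complex}{\mathbf{C}}
\newcommand{\Ints}{\mathbf{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Spectral averaging without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

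\begin{abstract}
We prove a counterpart of the Birman--Solomyak spectral averaging formula in which spectrum moving up and spectrum moving down do not cancel. For an analytic family of possibly unbounded self-adjoint operators with finite heat trace in a semi-finite von Neumann algebra, the average of the absolute spectral velocity equals the part of the Riesz measure of a Fuglede--Kadison determinant that is carried by the real couplings. No sign condition is imposed on the perturbation. We also show that, for almost every coupling, the velocity is a function of the energy on the singular part of the spectral distribution. Hence the distribution itself is absolutely continuous wherever several velocities coexist. As an application, ballistic transport for ergodic lattice operators in any dimension is characterized by a determinant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Mcal$ is a von Neumann algebra on a separable Hilbert space, equipped with a faithful normal semi-finite trace $\tau$. Given a self-adjoint operator $H_0$ affiliated with $\Mcal$ and $V=V^*\in\Mcal$, put $H(t)=H_0+tV$. We write $E_t$ for the spectral measure of $H(t)$ and $\mu_t=\tau[E_t(\cdot)]$ for its spectral distribution.

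The dependence of the spectrum on $t$ is described by the trace formulas
\[
\tau\bigg[f(H(1))-\sum_{j=0}^{p-1}\frac1{j!}\frac{d^j}{dt^j}\Big|_{t=0}f(H(t))\bigg]
=\int_\Reals f^{(p)}(\la)\,\eta_p(\la)\,d\la .
\]
They are due to Krein \cite{Krein} for $p=1$ and to Koplienko \cite{Kop} for $p=2$. For $p\geq3$ and Hilbert--Schmidt $V$, Dykema and Skripka \cite{DS} represented the left hand side by a measure, and Skripka \cite{Skripka} showed that this measure remains absolutely continuous when $H_0$ is unbounded. Potapov, Skripka and Sukochev \cite{PSS} then settled Koplienko's conjecture by constructing $\eta_p$ whenever $\tau(|V|^p)<\infty$. Recent work concerns positivity properties of these trace functionals \cite{Hein,PRT,PS}.

The measures $\eta_p(\la)\,d\la$ arise by integration over the coupling constant. The model case is the Birman--Solomyak formula \cite{BS}
\begin{equation}\label{eq:BS}
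\int_0^1\tau[VE_t(S)]\,dt=\int_S\eta_1(\la)\,d\la ;
\end{equation}
see \cite{Simon}, and \cite{ACDS,ACS} for semi-finite algebras. As a source of spectral information, \eqref{eq:BS} has two limitations. If $V$ is not sign-definite, it records only the net flow through $\la$, which may vanish while all of the spectrum is moving. Moreover, it is a statement about an average and does not give absolute continuity of any individual $\mu_t$.

In this paper we address both points. The central object is the \emph{velocity} $D(t)$, the conditional expectation of $V$ onto the commutant of $H(t)$ in $\Mcal$. Suppose for the moment that $\tau$ is finite and $H_0$ is bounded. Let $n_\la$ be the Riesz measure of the subharmonic function $\zeta\mapsto\tau[\log|H_0+\zeta V-\la|]$. Our main result (Theorem \ref{thm:main}) is the identity
\begin{equation}\label{eq:intro}
\int_\Theta\tau\big[|D(t)|E_t(S)\big]\,dt=\int_S n_\la(\Theta)\,d\la
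\end{equation}
for Borel sets $\Theta,S\subset\Reals$. Without the absolute value, and with $\Theta=[0,1]$, the left hand side is that of \eqref{eq:BS}. With a regularized determinant, \eqref{eq:intro} holds for unbounded $H_0$, infinite $\tau$, and analytic dependence on $t$.

Our second result (Theorem \ref{thm:sing}) says that, for almost every $t$, the operator $D(t)$ is a function of $H(t)$ on the singular part of $\mu_t$. It comes with weighted $L^2$ bounds for the density of $\mu_t$, one of which has an optimal constant. In Section \ref{sec:flows} we apply \eqref{eq:intro} to isospectral families, where the averaging disappears.

For matrices, $n_\la$ counts the complex roots of $\det(H_0+\zeta V-\la)$, and \eqref{eq:intro} is a change of variables along the eigenvalue curves. In general there are no such curves, and approximation by matrices does not help directly, because non-real roots can accumulate on the real axis. We work instead with the Brown measure of $H(\zeta)$ near the axis. A similarity transformation gives an upper bound for its distance from the real line. The lower bound is the main point, since Brown measure is discontinuous. It comes from an inequality on a half-disc whose direction agrees with the upper semicontinuity of the determinant (Lemma \ref{lem:half}).

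The closest earlier results known to us are the following. Azamov \cite{Az} counts real resonance couplings \emph{with signs} for operators on a Hilbert space. For one-dimensional ergodic operators, relations between normal derivatives of the Lyapunov exponent and rotation go back to Kotani \cite{Kotani} and Deift and Simon \cite{DeSi}; see also \cite{AK}. The geometric step in the proof of Theorem \ref{thm:sing} is a known one. It underlies the rank-one property of singular Hessians \cite{Alberti,AA} and Serre's compensated integrability \cite{Serre}.

We do not settle a previously posed conjecture. Theorem \ref{thm:sing} is a dichotomy, and we do not decide which alternative occurs in specific models such as the Anderson--Bernoulli model. Our hypotheses also force $\mu_t$ to be locally finite. This covers densities of states on $\Reals^d$ and $\Ints^d$, but not continuous spectrum with the standard trace.

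Let $\Lone=\{T\in\Mcal:\tau(|T|)<\infty\}$, with the norm $\norm{T}+\norm{T}_1$, where $\norm{T}_1=\tau(|T|)$. The Riesz measure of a subharmonic function $u$ is $\frac1{2\pi}\Delta u$. Lebesgue measure is denoted by $|S|$.

\section{Preliminaries}

This section recalls the facts on determinants, conditional expectations and differentiation of measures that are used below.

\subsection{Determinants and Brown measure}
For $X\in I+\Lone$ put $\ell(X)=\tau[\log|X|]\in[-\infty,\infty)$.

\begin{prop}$($See \cite{Brown}.$)$\label{prop:Brown}
\begin{enumerate}
\item We have $\ell(XX')=\ell(X)+\ell(X')$ and $\ell(X^*)=\ell(X)$. The function $\ell$ is upper semicontinuous on $I+\Lone$. If $T(\cdot)$ is a holomorphic $\Lone$-valued function on a domain, then $\ell(I+T(\cdot))$ is subharmonic or identically $-\infty$.
\item For $T\in\Lone$ there is a unique positive measure $\beta_T$ on $\spec(T)\setminus\{0\}$ such that
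\[\ell(I-wT)=\int\log|1-wz|\,d\beta_T(z),\qquad w\in\Complex.\]
If $\varphi$ is continuous and increasing on $[0,\infty)$, $\varphi(0)=0$, and $\varphi(e^x)$ is convex, then $\int\varphi(|z|)\,d\beta_T\leq\tau[\varphi(|T|)]$.
\item If $f$ is holomorphic near $\spec(T)\cup\{0\}$ and $f(0)=0$, then $\tau[f(T)]=\int f\,d\beta_T$, and $\beta_{f(T)}$ is the image of $\beta_T$ under $f$, restricted to $\Complex\setminus\{0\}$.
\item If $\tau(I)<\infty$, add to $\beta_T$ a point mass at $0$ to make its total mass $\tau(I)$. Then $\ell(T-\la)=\int\log|z-\la|\,d\beta_T$, and {\rm(3)} holds for every $f$ holomorphic near $\spec(T)$, with no restriction at $0$.
\end{enumerate}
\end{prop}

By (1) and (2), $\beta_T$ is unchanged when $T$ is conjugated by an invertible element of $I+\Lone$, and $\beta_{T^*}$ is the reflection of $\beta_T$ in $\Reals$. The Brown measure of a finite direct sum is the sum of those of the summands.

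\subsection{Time averages}\label{sub:av}
Let $H$ be self-adjoint, affiliated with $\Mcal$, and have spectral projections $e_n\uparrow I$ of finite trace. Let $\Mcal_H$ consist of the elements of $\Mcal$ that commute with the spectral measure $E_H$. Since $\tau$ is semi-finite on $\Mcal_H$, there is a $\tau$-preserving conditional expectation $\Ex_H:\Mcal\to\Mcal_H$. It is a contraction for $\norm{\cdot}$ and for $\norm{\cdot}_1$. For $B\in\Mcal$ and $R>0$ set
\begin{equation}\label{eq:av}
B_R=\frac1R\int_0^Re^{\ii rH}Be^{-\ii rH}\,dr.
\end{equation}
By the mean ergodic theorem, $B_Re_n\to\Ex_H(B)e_n$ in $L^2(\Mcal,\tau)$ as $R\to\infty$. If $B\in\Lone$, approximating $B$ by $e_nBe_n$ shows that $\norm{B_R-\Ex_HB}_1\to0$. The time averages depend continuously on the parameter in all families considered below, so the quantities built from $\Ex_H$ are Borel functions of that parameter.

\subsection{Differentiation of measures}\label{sub:diff}
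Let $\sigma$ be a locally finite positive measure on $\Reals\times[-c,c]$ with first marginal $\mu$. Disintegrate it as $d\sigma(\la,v)=d\mu(\la)\,d\sigma_\la(v)$ with probability measures $\sigma_\la$. For $q=1,2$ put
\[
d_q(\la)=\iint|v-v'|^q\,d\sigma_\la(v)\,d\sigma_\la(v'),\qquad
\rho(\la)=\lim_{\varepsilon\downarrow0}\frac{\mu([\la-\varepsilon,\la+\varepsilon])}{2\varepsilon}.
\]
Then $\rho$ is the density of the absolutely continuous part of $\mu$, and $\rho=\infty$ almost everywhere with respect to the singular part \cite[Chapter 2]{Mattila}.

Fix a smooth even probability density $k$, supported in $[-1,1]$ and nonincreasing on $[0,\infty)$. Let $k_\delta(x)=\delta^{-1}k(x/\delta)$ and $K_\delta=k_\delta*k_\delta$.

\begin{lemma}\label{lem:diff}
For $E\in(-\infty,\infty]$, with the convention $\infty\cdot0=0$,
\begin{multline*}
\int_{\la<E}\rho\,d_q\,d\mu\\
\leq\liminf_{\delta\downarrow0}\iint_{\la<E}K_\delta(\la-\la')\,|v-v'|^q\,d\sigma(\la,v)\,d\sigma(\la',v').
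\end{multline*}
\end{lemma}

\begin{proof}
Let $b(\la,v)=\int|v-v'|^q\,d\sigma_\la(v')$. For $\mu$-almost every $\la$, the $\mu$-average of $b(\cdot,v)$ over $[\la-\varepsilon,\la+\varepsilon]$ tends to $b(\la,v)$ for all rational $v$. It then does so for all $v\in[-c,c]$, because $b$ is uniformly Lipschitz in $v$ on bounded sets. The kernel $K_\delta$ is even and nonincreasing on $[0,\infty)$, so it is a probability mixture of the normalized indicators of $[-\varepsilon,\varepsilon]$, $\varepsilon\leq2\delta$. Hence
\[\liminf_{\delta\downarrow0}\int K_\delta(\la-\la')\,b(\la',v)\,d\mu(\la')\geq\rho(\la)\,b(\la,v)\]
for $\sigma$-almost every $(\la,v)$. Integrate with respect to $\sigma$ and apply Fatou's lemma.
\end{proof}

\section{Brown measure near the real axis}

In this section we study the functional
\[Y(T)=\int|\im z|\,d\beta_T(z),\qquad T\in\Lone.\]

\begin{lemma}\label{lem:Y}
The functional $Y$ is upper semicontinuous on $\Lone$ and subharmonic along holomorphic families. Moreover, $Y(T)\leq\norm{\im T}_1$.
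\end{lemma}

\begin{proof}
We have $\int_0^\infty\log|1-z^2/x^2|\,dx=\pi|\im z|$, and the integral of the absolute value is at most $C|z|$. By Proposition \ref{prop:Brown} (2) and Fubini's theorem,
\[Y(T)=\frac1\pi\int_0^\infty\ell(I-T^2/x^2)\,dx.\]
This gives the sub-mean value inequality. It also gives
\[\norm{T}_1-Y(T)=\frac1\pi\int_0^\infty\Big(\tau\big[\log(I+|T|^2/x^2)\big]-\ell(I-T^2/x^2)\Big)dx.\]
By Proposition \ref{prop:Brown}, the last integrand is nonnegative and lower semicontinuous in $T$. Fatou's lemma shows that $Y$ is upper semicontinuous.

Write $T=A+\ii(B_+-B_-)$, where $A=\re T$ and $B_\pm$ are the positive and negative parts of $\im T$. The function $y(w)=Y(A+\ii B_++wB_-)$ is subharmonic on $\Complex$, and $y(w)\leq C+|w|\tau(B_-)$ by Proposition \ref{prop:Brown} (2). For real $w$ the spectrum of $A+\ii B_++wB_-$ lies in the closed upper half-plane, so $y(w)=\tau(B_+)$ by Proposition \ref{prop:Brown} (3). The Phragm\'en--Lindel\"of principle yields $y(w)\leq\tau(B_+)+|\im w|\,\tau(B_-)$. Take $w=-\ii$.
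\end{proof}

In the rest of this section, $\Omega$ is a domain symmetric about $\Reals$, and $T:\Omega\to\Lone$ is holomorphic with $T(\bar\zeta)=T(\zeta)^*$. In the next two lemmas $0\in\Omega$, $A=T(0)$ and $B=T'(0)$. Error terms are measured in the norm of $\Lone$.

\begin{lemma}\label{lem:first}
{\rm(i)} If $A$ is positive and injective, then
\[\limsup_{s\downarrow0}s^{-1}Y(T(\ii s))\leq\norm{\Ex_AB}_1.\]
{\rm(ii)} If $A=\sum_ja_je_j$ has finite spectrum, with distinct eigenvalues $a_j$ and eigenprojections $e_j$, then
\[\liminf_{s\downarrow0}s^{-1}Y(T(\ii s))\geq\sum_{a_j\neq0}\norm{e_jBe_j}_1.\]
\end{lemma}

\begin{proof}
(i) Define $B_R$ by \eqref{eq:av} with $H=A$, and let
\[Z=\frac1R\int_0^R(R-r)\,e^{\ii rA}Be^{-\ii rA}\,dr\in\Lone.\]
Integration by parts gives $\ii[A,Z]=B_R-B$. Therefore
\[e^{sZ}T(\ii s)e^{-sZ}=A+\ii sB_R+O(s^2).\]
By similarity invariance and Lemma \ref{lem:Y}, $Y(T(\ii s))\leq s\norm{B_R}_1+O(s^2)$. Let $s\downarrow0$ and then $R\to\infty$.

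(ii) For small $s$ let $p_j(s)=e_j+O(s)$ be the Riesz idempotent of $T(\ii s)$ for the spectrum near $a_j$. The operator $X(s)=\sum_jp_j(s)e_j=I+sZ+O(s^2)$, with some $Z\in\Lone$, is invertible and satisfies $X(s)e_j=p_j(s)X(s)$. Thus
\[X(s)^{-1}T(\ii s)X(s)=A+\ii sB+s[A,Z]+O(s^2)\]
commutes with every $e_j$. Since $e_j[A,Z]e_j=0$, its $j$th block is $a_je_j+\ii sC_j(s)$ with $C_j(s)=e_jBe_j+O(s)$. If $a_j\neq0$, then $\tau(e_j)<\infty$. Proposition \ref{prop:Brown} (4), applied in $e_j\Mcal e_j$, gives
\[Y(T(\ii s))\geq s\sum_{a_j\neq0}\int|\re z|\,d\beta_{C_j(s)}(z).\]
The supports of the measures $\beta_{C_j(s)}$ are uniformly bounded and lie within $O(s)$ of $\Reals$. Their moments $\tau[C_j(s)^m]$ tend to $\tau[(e_jBe_j)^m]$. So they converge weakly to the spectral distribution of $e_jBe_j$, and (ii) follows.
\end{proof}

The next lemma converts the infinitesimal lower bound into one at a fixed scale, which survives passage to the limit.

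\begin{lemma}\label{lem:half}
If $A$ is positive and injective and $\{|\zeta|\leq r\}\subset\Omega$, then
\[\norm{\Ex_AB}_1\leq\frac2{\pi r}\int_0^\pi Y\big(T(re^{\ii\theta})\big)\sin\theta\,d\theta.\]
\end{lemma}

\begin{proof}
Let $A_n=\lfloor nA\rfloor/n$ and $T_n(\zeta)=T(\zeta)+A_n-A$. Then $A_n\to A$ in $\Lone$. The function $U_n=Y\circ T_n$ is subharmonic in $\Omega$ and vanishes on $\Omega\cap\Reals$. In the upper half-disc of radius $r$ it is bounded by its Poisson integral, so
\[U_n(\ii s)\leq\frac1{2\pi}\int_0^\pi\bigg(\frac{r^2-s^2}{|re^{\ii\theta}-\ii s|^2}-\frac{r^2-s^2}{|re^{\ii\theta}+\ii s|^2}\bigg)U_n(re^{\ii\theta})\,d\theta.\]
The expression in parentheses is $4(s/r)\sin\theta+O(s^2)$. Divide by $s$ and apply Lemma \ref{lem:first} (ii) to $T_n$. With $e_j=E_A([j/n,(j+1)/n))$ we get
\[\sum_{j\geq1}\norm{e_jBe_j}_1\leq\frac2{\pi r}\int_0^\pi U_n(re^{\ii\theta})\sin\theta\,d\theta.\]
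Since $\Ex_A(e_jBe_j)=e_j\Ex_AB$, the left hand side is at least $\tau\big[|\Ex_AB|\,E_A([1/n,\infty))\big]$. This tends to $\norm{\Ex_AB}_1$. On the right, the functions $U_n$ are uniformly bounded and $\limsup_nU_n\leq Y\circ T$ by Lemma \ref{lem:Y}. Fatou's lemma completes the proof.
\end{proof}

\begin{prop}\label{prop:axis}
Suppose that $T(t)$ is positive and injective for all $t\in\Omega\cap\Reals$, and let $w(t)=\norm{\Ex_{T(t)}T'(t)}_1$. Then the restriction to $\Reals$ of the Riesz measure of $U=Y\circ T$ is $\pi^{-1}w(t)\,dt$.
\end{prop}

\begin{proof}
We have $U(\bar\zeta)=U(\zeta)$ and, by Lemma \ref{lem:Y}, $0\leq U(t+\ii s)\leq C|s|$ locally. Let $\nu$ be the Riesz measure of $U$. Fix $0\leq\phi\in C_c^\infty(\Omega\cap\Reals)$, and for small $|s|$ put
\[a(s)=\int\phi(t)\,U(t+\ii s)\,dt,\qquad c=\pi\int_{\Omega\cap\Reals}\phi\,d\nu.\]
In the sense of distributions,
\[a''=2\pi m-\int\phi''(t)\,U(t+\ii s)\,dt,\]
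where $m$ is the image of $\phi(\re\zeta)\,d\nu(\zeta)$ under $\zeta\mapsto\im\zeta$. The last term is bounded. Hence $a$ agrees almost everywhere with a continuous function whose derivative jumps by $2\pi m(\{0\})=2c$ at $0$. As $a$ is even and $a(s)=O(|s|)$,
\begin{equation}\label{eq:a}
a(s)=c|s|+o(s)\quad\text{as $s\to0$ outside a null set}.
\end{equation}
Lemma \ref{lem:first} (i) at each point $t$, together with Fatou's lemma, gives $c\leq\int\phi w\,dt$.

Conversely, apply Lemma \ref{lem:half} at each $t\in\supp\phi$ with the same small $r$, multiply by $\phi(t)$, and integrate. This gives
\begin{align*}
\int\phi w\,dt&\leq\frac2{\pi r}\int_0^\pi\sin\theta\int\phi(t-r\cos\theta)\,U(t+\ii r\sin\theta)\,dt\,d\theta\\
&=\frac2{\pi r}\int_0^\pi\big(a(r\sin\theta)+O(r^2)\big)\sin\theta\,d\theta.
\end{align*}
By \eqref{eq:a} the right hand side tends to $c$ as $r\downarrow0$. Thus $c=\int\phi w\,dt$.
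\end{proof}

\section{The main result}

We collect the assumptions in a hypothesis.

\begin{hyp}\label{hyp}
The operator $H_0$ is self-adjoint, affiliated with $\Mcal$ and bounded below, and $\tau[e^{-aH_0}]<\infty$ for all $a>0$. The domain $\Omega$ is symmetric about $\Reals$, and $V:\Omega\to\Mcal$ is holomorphic with $V(\bar\zeta)=V(\zeta)^*$ and $\norm{\im V(\zeta)}<\pi$.
\end{hyp}

The last inequality can always be arranged by shrinking $\Omega$ towards a given real interval. The assumptions on $H_0$ hold if $\tau$ is finite and $H_0$ is bounded. They also hold for Schr\"odinger operators on $\Reals^d$ with bounded stationary potentials and the trace per unit volume.

Put $H(\zeta)=H_0+V(\zeta)$. For real $t$ let $E_t$ be the spectral measure of $H(t)$, and let
\[D(t)=\Ex_{H(t)}V'(t).\]
By the Dyson series and H\"older's inequality, $\zeta\mapsto e^{-aH(\zeta)}$ is holomorphic with values in $\Lone$ for every $a>0$. For $\la\in\Reals$ define
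\[u_\la(\zeta)=\tau\big[\log\big|I-e^{\la-H(\zeta)}\big|\big].\]

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}. For almost every $\la$ the function $u_\la$ is subharmonic and not identically $-\infty$. Its Riesz measure $n_\la$ satisfies
\begin{equation}\label{eq:main}
\int_\Theta\tau\big[|D(t)|E_t(S)\big]\,dt=\int_Sn_\la(\Theta)\,d\la
\end{equation}
for all Borel sets $\Theta\subset\Omega\cap\Reals$ and $S\subset\Reals$.
\end{thm}

The proof needs one more lemma, which connects $u_\la$ with $Y$.

\begin{lemma}\label{lem:Laplace}
Assume Hypothesis \ref{hyp}, and let $a\in(0,1)$ be rational. Then $\int e^{-a\la}|u_\la(\zeta)|\,d\la$ is locally bounded in $\zeta$, and there is $c_a\in\Reals$ such that
\begin{equation}\label{eq:Laplace}
\int_\Reals e^{-a\la}u_\la(\zeta)\,d\la=\frac\pi a\,Y\big(e^{-aH(\zeta)}\big)+c_a\re\tau\big[e^{-aH(\zeta)}\big].
\end{equation}
\end{lemma}

\begin{proof}
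The spectrum of $H(\zeta)$ lies in the strip $|\im z|\leq\norm{\im V(\zeta)}<\pi$. By the spectral mapping theorem for holomorphic semigroups, the nonzero spectrum of $e^{-H(\zeta)/m}$ lies in the sector $|\arg w|<\pi/m$ for each positive integer $m$. Let $\gamma_\zeta$ be the image of $\beta_{e^{-H(\zeta)}}$ under the principal branch of $-\log$. Write $a=j/m$. The map $w\mapsto w^m$ is injective on the sector. Applying Proposition \ref{prop:Brown} (3) to the $m$th and $j$th powers of $e^{-H(\zeta)/m}$, we see that $\beta_{e^{-aH(\zeta)}}$ is the image of $\gamma_\zeta$ under $z\mapsto e^{-az}$. In particular,
\[u_\la(\zeta)=\int\log|1-e^{\la-z}|\,d\gamma_\zeta(z),\qquad\int e^{-a\re z}\,d\gamma_\zeta(z)\leq\big\Vert e^{-aH(\zeta)}\big\Vert_1.\]

Let $G(z)=\int_\Reals e^{-a\la}\log|1-e^{\la-z}|\,d\la$. Since $0<a<1$, the integral of the absolute value is at most $C_ae^{-a\re z}$. This proves the first assertion, and shows that the left hand side of \eqref{eq:Laplace} is $\int G\,d\gamma_\zeta$.

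A translation of $\la$ gives $G(x+\ii y)=e^{-ax}\psi(y)$ with $\psi$ continuous and even. In the strip $|y|<\pi$, the Riesz measure of $G$ is $e^{-ax}dx$ on the real axis. Thus $\psi''+a^2\psi=2\pi\delta_0$, and $\psi(y)=c_a\cos ay+(\pi/a)|\sin ay|$. In other words,
\[G(z)=\frac\pi a\,|\im e^{-az}|+c_a\re e^{-az}.\]
Integrate with respect to $\gamma_\zeta$ and use Proposition \ref{prop:Brown} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Proposition \ref{prop:Brown} (1) and the bound in Lemma \ref{lem:Laplace}. The same bound and Fubini's theorem show that the Riesz measure of the left hand side of \eqref{eq:Laplace} is $\int e^{-a\la}n_\la\,d\la$. The last term of \eqref{eq:Laplace} is harmonic.

Apply Proposition \ref{prop:axis} to $T(\zeta)=e^{-aH(\zeta)}$. For real $t$ we have $\Ex_{T(t)}=\Ex_{H(t)}$. By Duhamel's formula,
\[\Ex_{T(t)}T'(t)=-\Ex_{H(t)}\int_0^ae^{-rH(t)}V'(t)e^{-(a-r)H(t)}\,dr=-ae^{-aH(t)}D(t).\]
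Comparing Riesz measures in \eqref{eq:Laplace}, we obtain, for $\Theta$ relatively compact in $\Omega\cap\Reals$,
\[\int_\Reals e^{-a\la}n_\la(\Theta)\,d\la=\int_\Theta\tau\big[|D(t)|e^{-aH(t)}\big]\,dt<\infty.\]
So the two sides of \eqref{eq:main}, regarded as positive measures in $S$, have equal and finite Laplace transforms at all rational points of $(0,1)$. Hence they coincide. Monotone convergence extends the identity to arbitrary $\Theta$.
\end{proof}

\begin{cor}\label{cor:finite}
{\rm(i)} Under Hypothesis \ref{hyp}, if $|S|=0$, then $D(t)E_t(S)=0$ for almost every $t$.

{\rm(ii)} If, in addition, $\tau$ is finite and $H_0$ is bounded, then $n_\la$ is the Riesz measure in $\Omega$ of $\tau[\log|H(\zeta)-\la|]$.

{\rm(iii)} If $\tau$ is finite, $H_0$ is bounded and $H(t)=H_0+tV$, then
\[\int_\Reals\tau\big[|D(t)|E_t(S)\big]\,dt\leq\tau(e)\,|S|,\]
where $e$ is the support projection of $V$.
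\end{cor}

\begin{proof}
Part (i) follows from \eqref{eq:main} and the faithfulness of $\tau$.

For (ii), write $1-e^{\la-z}=(z-\la)e^{f(z)}$ with $f$ holomorphic in $|\im z|<2\pi$. By Proposition \ref{prop:Brown}, $u_\la(\zeta)=\ell(H(\zeta)-\la)+\re\tau[f(H(\zeta))]$, and the last term is harmonic.

For (iii), we have $|H_0+\zeta V-\la|^2\leq C_\la(I+|\zeta|^2e)$. Hence $\ell(H(\zeta)-\la)\leq\tau(e)\log|\zeta|+O(1)$ as $\zeta\to\infty$. By Jensen's formula, the total Riesz mass of this function is at most $\tau(e)$.
\end{proof}

\section{Velocity on the singular spectrum}

We return to $H(t)=H_0+tV$ with $V=V^*\in\Mcal$. Here we assume only that $H_0$ is bounded below and that $\mu_0$ is finite on bounded sets. The min-max principle gives
\begin{equation}\label{eq:minmax}
\mu_t((-\infty,\la])\leq\mu_0\big((-\infty,\la+|t|\norm V]\big),
\end{equation}
so $D(t)=\Ex_{H(t)}V$ is defined. Let $\sigma_t$ be the joint distribution, with respect to $\tau$, of the commuting operators $H(t)$ and $D(t)$. Its first marginal is $\mu_t$. Let $\rho_t$ and $d_{q,t}$ be the functions attached to $\sigma_t$ in Section \ref{sub:diff}. Disintegrating $dt\,d\sigma_t$ over $(t,\la)$, we may take them jointly Borel.

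\begin{thm}\label{thm:sing}
{\rm(i)} For almost every $t$ there is a Borel function $v_t$ such that
\[D(t)E_t(S)=v_t(H(t))E_t(S)\quad\text{for every Borel set $S$ with }|S|=0.\]
Equivalently, $\mu_t$ is absolutely continuous on $\{\la:d_{2,t}(\la)>0\}$.

{\rm(ii)} For $T>0$ and $E\in\Reals$,
\[\int_{-T}^T\int_{-\infty}^E\rho_t(\la)^2\,d_{2,t}(\la)\,d\la\,dt\leq2\norm V\,\mu_0\big((-\infty,E+T\norm V]\big)^2.\]

{\rm(iii)} If $\tau$ is finite and $H_0$ is bounded, then
\[\int_\Reals\int_\Reals\rho_t(\la)^2\,d_{1,t}(\la)\,d\la\,dt\leq\tau(I)^2,\]
and equality can occur.
\end{thm}

\begin{proof}
\emph{Step 1.} Put $\Phi(t,\la)=\tau[(\la-H(t))_+]$. Then $\Phi(t,\la)$ is the maximum of $\tau[e(\la-H(t))e]$ over projections $e\in\Mcal$ of finite trace with range in the domain of $H_0$. Hence $\Phi$ is convex on $\Reals^2$.

To estimate $\Phi(t+h,\la)$, take for $e$ the spectral projection of $H(t)+hD(t)$ for $(-\infty,\la]$. It belongs to $\Mcal_{H(t)}$, so $\tau[eVe]=\tau[eD(t)]$. Therefore
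\begin{equation}\label{eq:pinch}
\Phi(t+h,\la)\geq\int(\la-x-hv)_+\,d\sigma_t(x,v),
\end{equation}
with equality at $h=0$. After subtraction of the common first order Taylor polynomial in $h$, \eqref{eq:pinch} says that replacing $hV$ by $hD(t)$ decreases Koplienko's function $\eta_2$.

\emph{Step 2.} Fix $\delta>0$. Let $\Psi$ be the convolution of $\Phi$ with $k_\delta$ in the variable $\la$, and let $g$ be the convolution of $x\mapsto x_+$ with $k_\delta$. Then $g''=k_\delta$, $0\leq g'\leq1$, and $g=0$ on $(-\infty,-\delta]$. By \eqref{eq:pinch},
\[\Psi(t+h,\la)\geq\int g(\la-x-hv)\,d\sigma_t(x,v),\]
with equality at $h=0$. The right hand side is smooth in $h$. Put
\[a_j(t,\la)=\int v^jk_\delta(\la-x)\,d\sigma_t(x,v),\qquad j=0,1,2.\]
A convex function of one variable has a second order expansion almost everywhere, and the resulting second derivative does not exceed the distributional one. Comparing expansions in $h$ gives
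\[\partial_t\Psi=-\int v\,g'(\la-x)\,d\sigma_t\quad\text{a.e.},\qquad\partial_t^2\Psi\geq a_2.\]
Also $\partial_\la\Psi=\int g'(\la-x)\,d\sigma_t$. Thus, in the sense of distributions,
\begin{equation}\label{eq:Hess}
\operatorname{Hess}\Psi\geq\begin{pmatrix}a_2&-a_1\\-a_1&a_0\end{pmatrix}\geq0.
\end{equation}

\emph{Step 3.} Let $O=(-T,T)\times(-\infty,E+\delta)$ and $N_\delta=\mu_0((-\infty,E+2\delta+T\norm V])$. By Step 2 and \eqref{eq:minmax}, almost everywhere on $O$ the gradient of $\Psi$ lies in the triangle
\[\{(p,q):0\leq q\leq N_\delta,\ |p|\leq\norm Vq\},\]
whose area is $\norm VN_\delta^2$. Mollify $\Psi$ in both variables. On any given compact subset of $O$, a sufficiently fine mollification has its gradient in the same triangle. It also satisfies \eqref{eq:Hess} with mollified $a_j$. The gradient of a smooth convex function is injective on the set where the Hessian is nondegenerate, so the integral of the Hessian determinant is at most the area of the triangle. By monotonicity of the determinant on positive matrices and Fatou's lemma,
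\[\iint_O(a_0a_2-a_1^2)\,dt\,d\la\leq\norm VN_\delta^2.\]

We have
\[2(a_0a_2-a_1^2)=\iint(v-v')^2k_\delta(\la-x)k_\delta(\la-x')\,d\sigma_t(x,v)\,d\sigma_t(x',v').\]
For $x<E$, the integral of $k_\delta(\la-x)k_\delta(\la-x')$ over $\la<E+\delta$ equals $K_\delta(x-x')$. Let $\delta\downarrow0$. Lemma \ref{lem:diff} and Fatou's lemma give
\[\int_{-T}^T\int_{\la<E}\rho_t\,d_{2,t}\,d\mu_t\,dt\leq2\norm V\,\mu_0\big((-\infty,E+T\norm V]\big)^2.\]
The absolutely continuous part of $\mu_t$ yields (ii). On the singular part $\rho_t=\infty$, so $d_{2,t}$ vanishes there for almost every $t$. Let $v_t(\la)$ be the mean of the conditional distribution of $\sigma_t$ over $\la$. If $|S|=0$, then
\[\tau\big[(D(t)-v_t(H(t)))^2E_t(S)\big]=\frac12\int_Sd_{2,t}\,d\mu_t=0,\]
which proves (i).

\emph{Step 4.} Under the assumptions of (iii), consider in $\Mcal\,\bar\otimes\,\Mcal$ the linear pencil
\[L(t)=H(t)\otimes I-I\otimes H(t),\qquad W=L'(t)=V\otimes I-I\otimes V.\]
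Since $\int K_\delta=1$, Corollary \ref{cor:finite} (iii) gives
\[\int_\Reals\norm{\Ex_{L(t)}(W)\,K_\delta(L(t))}_1dt\leq\tau(I)^2.\]
The algebra $\Mcal_{H(t)}\bar\otimes\Mcal_{H(t)}$ contains $L(t)$ and commutes with it. The conditional expectation onto this algebra is a contraction for $\norm\cdot_1$, and it sends $\Ex_{L(t)}(W)$ to $D(t)\otimes I-I\otimes D(t)$. Hence
\[\int_\Reals\iint K_\delta(x-x')\,|v-v'|\,d\sigma_t(x,v)\,d\sigma_t(x',v')\,dt\leq\tau(I)^2.\]
Lemma \ref{lem:diff} gives the inequality in (iii).

Finally, let $H_0$ and $V$ commute and have a joint density $f$. Then the left hand side of (iii) is
\[\int_{\Reals^4}f(\la-tv,v)\,f(\la-tv',v')\,|v-v'|\,dt\,d\la\,dv\,dv'.\]
The substitution $(t,\la)\mapsto(\la-tv,\la-tv')$ shows that this equals $(\int f)^2=\tau(I)^2$.
\end{proof}

\begin{remark}
The exceptional couplings in (i) cannot be omitted: take $\tau$ finite, $H_0=0$, $V$ non-scalar and $t=0$. For commuting operators, (i) says that almost every orthogonal projection of a planar measure is essentially injective over the singular part of its image. It is thus a noncommutative relative of the projection theorems of Besicovitch and Marstrand (see \cite{Mattila}).

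For $H(t)=-\Delta+W+tV$ with bounded stationary potentials $W$ and $V$, the measure $\mu_t$ is the density of states and $D(t)$ is the long-time average of $V$. For almost every $t$, the density of states is therefore absolutely continuous on the set of energies that do not determine this average.
\end{remark}

\section{Isospectral families}\label{sec:flows}

In this section $\tau$ is finite. If $H(t)$ is the orbit of a symmetry, the integrand in \eqref{eq:main} is constant, and we get a formula for a single operator.

\begin{cor}\label{cor:flow}
Let $\alpha_t$ be a one-parameter group of $\tau$-preserving automorphisms of $\Mcal$. Let $H=H^*\in\Mcal$ be such that $H(t)=\alpha_t(H)$ extends holomorphically to a horizontal strip around $\Reals$, and put $D=\Ex_HH'(0)$. For almost every $\la\in\Reals$ the function
\[F(y,\la)=\tau\big[\log|H(\ii y)-\la|\big]\]
is finite, even and convex in $y$. Its right derivative $\kappa(\la)$ at $y=0$ satisfies
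\begin{equation}\label{eq:flow}
\tau\big[|D|E_H(S)\big]=\frac1\pi\int_S\kappa(\la)\,d\la
\end{equation}
for all Borel sets $S\subset\Reals$.
\end{cor}

\begin{proof}
Since $H(t+\ii y)=\alpha_t(H(\ii y))$, the subharmonic function $\ell(H(t+\ii y)-\la)=F(y,\la)$ does not depend on $t$. Unless it is identically $-\infty$, it is therefore finite and convex in $y$. It is even because $H(-\ii y)=H(\ii y)^*$. By Corollary \ref{cor:finite} (ii), $n_\la$ restricted to $\Reals$ is $\pi^{-1}\kappa(\la)\,dt$. Since $D(t)=\alpha_t(D)$ and $E_t=\alpha_t\circ E_H$, formula \eqref{eq:main} with $\Theta=[0,1]$ is \eqref{eq:flow}.
\end{proof}

We give two applications. Let $\Ints^d$ act on a probability space by measure preserving transformations. Let $\Mcal$ be the algebra of bounded covariant random operators on $\ell^2(\Ints^d)$, with $\tau(A)=\mathbf E\langle A\delta_0,\delta_0\rangle$.

\begin{cor}\label{cor:ball}
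Let $H=H^*\in\Mcal$ have matrix entries bounded by $Ce^{-c|m-n|}$, with non-random $C,c>0$. Let $X$ be multiplication by one of the coordinates on $\Ints^d$, and let $\kappa(\la)$ be the right derivative at $y=0$ of $\tau[\log|e^{yX}He^{-yX}-\la|]$. Then the limit
\[b=\lim_{R\to\infty}R^{-2}\,\mathbf E\big\Vert Xe^{-\ii RH}\delta_0\big\Vert^2\]
exists, and
\[\Big(\frac1\pi\int_\Reals\kappa\,d\la\Big)^2\leq b\leq\frac{\norm{[H,X]}}\pi\int_\Reals\kappa\,d\la.\]
In particular, $b>0$ if and only if $\kappa>0$ on a set of positive Lebesgue measure.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:flow} with $\alpha_t(A)=e^{-\ii tX}Ae^{\ii tX}$, so that $B=H'(0)=\ii[H,X]$. In the notation \eqref{eq:av}, we have $e^{\ii RH}Xe^{-\ii RH}\delta_0=RB_R\delta_0$, because $X\delta_0=0$. Hence $b=\tau(D^2)$. Now use $\norm D_1^2\leq\tau(D^2)\leq\norm B\norm D_1$ and \eqref{eq:flow}.
\end{proof}

\begin{remark}
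Let $H$ be an ergodic Schr\"odinger operator on $\Ints$ with bounded potential. By the Thouless formula \cite{CS}, $F(0,\la)$ is the Lyapunov exponent. For large $y$, the operator $H(\ii y)-\la$ is the product of $e^y$, a shift, and $I+Q$ with $Q$ small and strictly triangular. Thus $F(y,\la)=y$ for such $y$. If the Lyapunov exponent vanishes at $\la$, convexity forces $F(y,\la)=|y|$, so $\kappa(\la)=1$. Since $\norm D_1\leq\norm{[H,X]}_1=4/\pi$, formula \eqref{eq:flow} shows that these energies have measure at most $4$, which is a theorem of Deift and Simon \cite{DeSi}. On this set, \eqref{eq:flow} is a relation between group velocity and density of states of the kind found for quasi-periodic operators in \cite{Kach}. The one-dimensional determinant $F$ was studied in \cite{GK}. Corollary \ref{cor:ball} requires neither transfer matrices nor $d=1$.
\end{remark}

For the second application, let $v$ be a non-constant real analytic function on $\Reals/\Ints$, let $\alpha$ be irrational, and put
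\[(H_\theta\psi)_n=\psi_{n+1}+\psi_{n-1}+v(\theta+n\alpha)\psi_n.\]
Let $N$ be the integrated density of states, and let $L(y,\la)$ be the Lyapunov exponent with $\theta$ replaced by $\theta+\ii y$. Avila's acceleration is $\omega(\la)=(2\pi)^{-1}\partial_yL(0+,\la)$. It is a positive integer at every point of the spectrum where $L(0,\la)>0$ \cite{Avila}.

\begin{cor}
We have $N'(\la)\geq2\omega(\la)/\norm{v'}_\infty$ for almost every $\la$, and
\[\int_\Reals\omega(\la)\,d\la\leq\frac12\int_0^1|v'(\theta)|\,d\theta.\]
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:flow} to the automorphisms induced by $\theta\mapsto\theta+t$. Then $\norm D\leq\norm{v'}_\infty$ and $\norm D_1\leq\int_0^1|v'|\,d\theta$.

For almost every $\theta$, the $n\times n$ truncations of $H_{\theta+\ii y}-\la$ converge in $*$-moments to $H(\ii y)-\la$. Hence their normalized singular value distributions converge weakly. Since $\log$ is upper semicontinuous on $[0,\infty)$, their determinants $P_n(\theta)$ satisfy $\limsup_nn^{-1}\log|P_n(\theta)|\leq F(y,\la)$. Up to signs, the entries of the $n$-step transfer matrix are $P_n(\theta)$, $P_{n-1}(\theta)$, $P_{n-1}(\theta+\alpha)$ and $P_{n-2}(\theta+\alpha)$. Thus $L(y,\la)\leq F(y,\la)$, with equality at $y=0$ by the Thouless formula. It follows that $2\pi\omega\leq\kappa$, and both assertions follow from \eqref{eq:flow}.
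\end{proof}

\end{document}
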